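\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\CB}{\mathcal{CBC}}
\newcommand{\So}{\mathcal{S}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{One-sided Lipschitz Parabolic Inclusions:\\
Sharp Growth Conditions and Optimal\\ Convergence of Galerkin Solution Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Galerkin solution sets of a semilinear parabolic inclusion
with a relaxed one-sided Lipschitz nonlinearity converge in the Hausdorff
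metric of the energy space. Neither continuity of the nonlinearity nor
stability of projections is required. Nonlinearities that act pointwise may
grow arbitrarily fast, in any dimension, which settles the cubic case left open
by Beyn, Emmrich and Rieger. Abstract nonlinearities may grow quadratically,
and no faster growth is admissible. For linear finite elements and regular
data, the Hausdorff distance is exactly of first order.
\end{abstract}

\noindent{\bf Key words.} Parabolic differential inclusion, relaxed one-sided
Lipschitz condition, Galerkin method, Hausdorff distance, error estimate.\\
{\bf AMS subject classification.} primary: 35R70, 65M60; secondary: 35K58, 65M15, 49J53.

\section{Introduction}

This paper is about the set $\So$ of all solutions of the inclusion
\begin{equation}\label{PDI}
u'(t)+Au(t)\in F(t,u(t))+G(t,\cdot,u(t,\cdot)),\qquad u(0)=u_0,
\end{equation}
on a time interval $(0,T)$. Here $V\subseteq H\subseteq V^*$ is a Gelfand
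triple, $A:V\to V^*$ is linear, bounded and coercive, and $F(t,\cdot)$ is a
set-valued map from $V$ to $H$. The term $G$ is optional. It occurs only when
$H$ is a space of $\R^n$-valued functions, and it acts pointwise through
set-valued maps $G(t,x,\cdot)$ on $\R^n$. Both nonlinearities are relaxed
one-sided Lipschitz in the sense of Donchev \cite{Do,DF}. Restricting trial and
test functions to a finite-dimensional space $V_N\subseteq V$ gives a Galerkin
inclusion with solution set $\So_N$. The question is whether, and how fast,
$\So_N$ approaches $\So$.

\medskip

For \eqref{PDI} without $G$, Beyn, Emmrich and Rieger \cite[Theorem 14]{BER}
proved Hausdorff convergence in $L^2(0,T;H)$, with no rate. They assume that the
spaces $V_N$ are nested and that the $H$-orthogonal projections onto them are
uniformly bounded in $V$. They also need a local Lipschitz or H\"older estimate
for $F$, which limits its growth to $\|v\|_V^\beta$ with $\beta<2$
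\cite[Section 5.4]{BER}. They ask whether the cubic nonlinearity can be treated.
To our knowledge, their theorem has not been improved since. We prove the following.

\begin{itemize}
\item Hausdorff convergence holds in $C([0,T];H)\cap L^2(0,T;V)$ without
nestedness, stable projections or continuity of the nonlinearities. The map $F$
may have the growth exponent $\beta=2$, and $G$ may grow arbitrarily fast
(Theorem \ref{main}). This covers cubic systems in all dimensions with initial
data in $L^2$.
\item For linear finite elements of mesh width $h$ and regular data, the
Hausdorff distance lies between $ch$ and $Ch$, even if $G$ is discontinuous and
of arbitrary growth (Theorem \ref{rate}).
\item Quadratic growth is the exact limit for $F$. For every $\beta>2$,
convergence can fail even in $L^2(0,T;H)$ (Theorem \ref{sharp}).
\end{itemize}

Galerkin solution sets of elliptic inclusions were studied in \cite{BR}.
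Existence and stability for one-sided Lipschitz perturbations of monotone
evolutions are treated in \cite{DDK,JT}, without spatial discretization. For
single-valued equations, finite element error estimates without growth
conditions appear in \cite{MV} (parabolic) and \cite{Ve} (elliptic, not Lipschitz).

Several of our tools are known. We couple two trajectories by intersecting the
right-hand side with a half-space, as in \cite{DF} and
\cite[Proposition 15]{BER}. Truncation, uniform integrability from a sign
condition, and compactness from weak convergence at each time belong to the
theory of strongly nonlinear equations \cite{BB,LM}. Uniform convergence in time
is deduced from an energy identity as in \cite{DE}, and the error estimate
follows Falk's idea for variational inequalities \cite{Fa}. The main point here
is that the one-sided condition itself gives uniform integrability of the
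selections and an upper bound for the work they do. This yields strong
convergence before the limit of the $F$-term has been identified, so a closed
graph is all the continuity one needs.

\section{Problem setting and main results}

\subsection{Preliminaries from set-valued analysis}

Let $X,Y$ be real normed spaces, and let $\CB(Y)$ be the family of nonempty
closed bounded convex subsets of $Y$. For $M,M'\subseteq Y$ we put
$\|M\|_Y=\sup_{y\in M}\|y\|_Y$ and
\begin{align*}
\dist(M,M')_Y&=\sup_{y\in M}\inf_{y'\in M'}\|y-y'\|_Y,\\
\dist_\h(M,M')_Y&=\max\{\dist(M,M')_Y,\dist(M',M)_Y\}.
\end{align*}

\begin{definition}
A map $\Phi:X\to\CB(Y)$ is demiclosed if $\xi_k\to\xi$ in $X$,
$\zeta_k\rightharpoonup\zeta$ in $Y$ and $\zeta_k\in\Phi(\xi_k)$ imply
$\zeta\in\Phi(\xi)$.
\end{definition}

Upper semicontinuous maps and Hausdorff continuous maps are demiclosed, because
the distance to a convex set is weakly lower semicontinuous.

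Measurability refers to the Lebesgue $\sigma$-algebra. A map with nonempty closed
images in a separable Hilbert space is measurable if and only if its graph is
product measurable, and then it has a measurable selection
\cite[Theorems 8.1.3, 8.1.4]{AF}. We also use the Dunford--Pettis theorem: on a
finite measure space, a bounded and uniformly integrable sequence of functions
with values in a Hilbert space has a subsequence that converges weakly in $L^1$
\cite[Theorem IV.2.1]{DU}.

\subsection{Function spaces}

\begin{itemize}
\item[(S1)] $V$ is a separable real Hilbert space with a dense and compact
embedding into a Hilbert space $H$. The embedding has norm $c_{VH}$.
\item[(S2)] The subspaces $V_N\subseteq V$, $N\in\N$, are finite-dimensional, and
$\dist(v,V_N)_V\to0$ for each $v\in V$.
\end{itemize}
We write $(\cdot,\cdot)$ for the inner product of $H$ and
$\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$. The energy space is
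\[E=C([0,T];H)\cap L^2(0,T;V),\qquad \|u\|_E=\|u\|_{C([0,T];H)}+\|u\|_{L^2(0,T;V)}.\]

\subsection{Problem data}

The following conditions are imposed for all $t$. Exceptional null sets can be
removed by setting the nonlinearities equal to $\{0\}$ there.
\begin{itemize}
\item[(A1)] The form $a(v,w)=\langle Av,w\rangle$ is bounded on $V\times V$, and
$a(v,v)\ge c_a\|v\|_V^2$ with $c_a>0$.
\item[(A2)] $F:[0,T]\times V\to\CB(H)$ is measurable in $t$ for each $v$ and
demiclosed in $v$ for each $t$.
\item[(A3)] There are a nonnegative $\alpha\in L^1(0,T)$ and a nondecreasing
function $b$ with
\[\|F(t,v)\|_H\le b(\|v\|_H)\big(\alpha(t)+\|v\|_V^2\big).\]
\item[(A4)] There is a nonnegative $\ell\in L^1(0,T)$ such that for
$v,\tilde v\in V$ and $g\in F(t,v)$, some $\tilde g\in F(t,\tilde v)$ satisfies
$(g-\tilde g,v-\tilde v)\le\ell(t)\|v-\tilde v\|_H^2$.
\item[(A5)] $u_{N,0}\in V_N$ and $u_{N,0}\to u_0$ in $H$.
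\end{itemize}
All of these follow from the hypotheses of \cite{BER}, including the weakened
ones of Section 5.4 there. If the term $G$ is present, we assume in addition:
\begin{itemize}
\item[(G1)] $\Omega\subset\R^d$ is bounded and open, $Q=(0,T)\times\Omega$,
$H=L^2(\Omega;\R^n)$, and $V=H^1_0(\Omega;\R^n)$ with
$\|v\|_V=\|\nabla v\|_{L^2}$. Moreover $V_N\subset L^\infty$, and each
$v\in V\cap L^\infty$ is the limit in $V$ of a sequence $v_N\in V_N$ that is
bounded in $L^\infty$.
\item[(G2)] $G:Q\times\R^n\to\CB(\R^n)$ is measurable in $(t,x)$ for each $\xi$
and has a closed graph in $\xi$ for each $(t,x)$.
\item[(G3)] For each $R\ge0$ there is $\mu_R\in L^1(0,T;L^2(\Omega))$ with
$\|G(t,x,\xi)\|_{\R^n}\le\mu_R(t,x)$ whenever $|\xi|\le R$.
\item[(G4)] For $\xi,\tilde\xi\in\R^n$ and $\zeta\in G(t,x,\xi)$, some
$\tilde\zeta\in G(t,x,\tilde\xi)$ satisfies
$(\zeta-\tilde\zeta)\cdot(\xi-\tilde\xi)\le\ell(t)|\xi-\tilde\xi|^2$.
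\end{itemize}
The dependence of $\mu_R$ on $R$ is arbitrary. In particular, (G2) and (G3) hold
for every upper semicontinuous map $G:\R^n\to\CB(\R^n)$. By Cl\'ement
interpolation, the approximation property in (G1) holds for Lagrange elements on
shape-regular meshes of a polytope whose width tends to zero.

If $G$ is present, we put $D=V\cap L^\infty$ and use $(\cdot,\cdot)$ also for the
pairing of $L^1$ with $L^\infty$. If $G$ is absent, we put $D=V$ and omit all
terms that carry the index $2$ below.

\subsection{Main results}

\begin{definition}
A function $u\in E$ belongs to $\So$ if there are selections $f_1\in L^1(0,T;H)$
and $f_2\in L^1(Q;\R^n)$ with $f_1(t)\in F(t,u(t))$ and
$f_2(t,x)\in G(t,x,u(t,x))$ almost everywhere, such that
\begin{equation}\label{weak}
(u(t),v)+\int_0^ta(u,v)\,d\tau=(u_0,v)+\int_0^t(f_1+f_2,v)\,d\tau
\end{equation}
for all $t\in[0,T]$ and $v\in D$. The set $\So_N$ consists of the absolutely
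continuous functions $u_N:[0,T]\to V_N$ that satisfy the same conditions with
$u_{N,0}$ in place of $u_0$ and $V_N$ in place of $D$. Their selections are
denoted by $f_{1,N}$ and $f_{2,N}$.
\end{definition}

When $G$ is absent, these are the solution concepts of \cite{BER}.

\begin{theorem}\label{main}
Assume (S1), (S2), (A1)--(A5) and, if $G$ is present, (G1)--(G4). Then $\So$ and
all $\So_N$ are nonempty, $\So$ is compact in $E$, and
\[\dist_\h(\So,\So_N)_E\to0\quad\text{as}\quad N\to\infty.\]
\end{theorem}

In particular, the reachable sets $\{u_N(t):u_N\in\So_N\}$ converge to
$\{u(t):u\in\So\}$ in the Hausdorff metric of $H$, uniformly in $t$.

For the error estimate, let $V$ and $H$ be as in (G1) with a convex polytope
$\Omega$, and let $a(v,w)=\int_\Omega\nabla v:\nabla w$. Let $V_N$ consist of the
continuous piecewise affine functions in $V$ on a quasi-uniform family of
simplicial meshes of widths $h_N\to0$. Let $u_{N,0}=P_Nu_0$, where $P_N$ is the
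$H$-orthogonal projection onto $V_N$.

\begin{theorem}\label{rate}
In this setting, assume the hypotheses of Theorem \ref{main} and the following.
\begin{itemize}
\item[(R1)] $u_0\in V$, and $\|F(t,v)\|_H\le b(\|v\|_H)(\tilde\alpha(t)+\|v\|_V)$
with some $\tilde\alpha\in L^2(0,T)$.
\item[(R2)] If $G$ is present, then $u_0$, $\ell$ and each $\mu_R$ are bounded
functions, and all images of $F$ lie in one bounded subset of $L^\infty(\Omega;\R^n)$.
\end{itemize}
Then $\dist_\h(\So,\So_N)_E\le Ch_N$ for all $N$. Unless $\So=\{0\}$, there is
also $c>0$ with $\dist_\h(\So,\So_N)_E\ge ch_N$ for all large $N$.
\end{theorem}

Our last result shows that (A3) cannot be relaxed.

\begin{theorem}\label{sharp}
Let $V=H_0^1(0,\pi)$, $H=L^2(0,\pi)$, $A=-\partial_x^2$ and $T=2$, and let $G$ be
absent. In both statements below, $F$ is Hausdorff continuous in $v$ and
satisfies (A2) and (A4) with $\ell=0$.
\begin{itemize}
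\item[(a)] For each $\beta>2$ there is $F$ with
$\|F(t,v)\|_H\le C(1+\|v\|_V^\beta)$ such that, for $u_0=u_{N,0}=0$ and every
scheme satisfying (S2), the sets $\So$ and $\So_N$ are nonempty and
\[\liminf_{N\to\infty}\dist(\So_N,\So)_{L^2(0,T;H)}>0.\]
\item[(b)] For each nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ with
$\limsup_{s\to\infty}\Psi(s)/s^2=\infty$, there are $u_0\in H$ and $F$ with
$\|F(t,v)\|_H\le\Psi(\|v\|_V)$ such that $\So=\emptyset$.
\end{itemize}
\end{theorem}

\section{A priori estimates}

We treat both nonlinearities at once by means of the following notation.
\begin{center}
\begin{tabular}{c|cccc}
$i$&$\Omega_i$&$X_i$&$Y_i$&$F_i$\\ \hline
$1$&a single point of measure one&$V$&$H$&$F$\\
$2$&$\Omega$&$\R^n$&$\R^n$&$G$
\end{tabular}
\end{center}
Put $\Sigma_i^t=(0,t)\times\Omega_i$ and $\Sigma_i=\Sigma_i^T$, with points
$s=(t,x)$. For both values of $i$ we have $H=L^2(\Omega_i;Y_i)$, a continuous
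embedding $V\subseteq L^2(\Omega_i;X_i)$, and
$V_N\subseteq D\subseteq L^\infty(\Omega_i;X_i)$. The norm of $Y_i$ is written
$|\cdot|$. A dot denotes the inner product of $Y_i$ as well as the pairing of
$X_i^*$ with $X_i$.

For $i=1$ we set $\mu_R=b(c_{VH}R)(\alpha+R^2)$, and we suppress the dependence of
$\mu_R$ on $i$. Then in both cases $\mu_R\in L^1(0,T;L^2(\Omega_i))$ and
\begin{equation}\label{local}
\|F_i(s,\eta)\|_{Y_i}\le\mu_R(s)\quad\text{if}\quad\|\eta\|_{X_i}\le R.
\end{equation}
Together with (A4) and (G4), this gives the basic inequality
\begin{equation}\label{basic}
\zeta\cdot(\xi-\eta)\le\mu_R(s)|\xi-\eta|+\ell(t)|\xi-\eta|^2
\quad\text{if}\quad\zeta\in F_i(s,\xi),\ \|\eta\|_{X_i}\le R.
\end{equation}
Note that $\xi\in X_i$ is arbitrary here.

\begin{proposition}\label{apriori}
There is $K>0$ such that $\|u_N\|_E\le K$ for all $N$ and all $u_N\in\So_N$. The
same bound holds for Galerkin solutions on shorter intervals $[0,T']$. The family
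of all selections $f_{i,N}$ is bounded and uniformly integrable in
$L^1(\Sigma_i;X_i^*)$, and the $f_{1,N}$ are bounded in $L^1(0,T;H)$.
\end{proposition}

\begin{proof}
Testing with $u_N$ gives
\begin{equation}\label{energyN}
\tfrac12\|u_N(t)\|_H^2+\int_0^ta(u_N,u_N)
=\tfrac12\|u_{N,0}\|_H^2+\sum_i\int_{\Sigma_i^t}f_{i,N}\cdot u_N.
\end{equation}
By \eqref{basic} with $\eta=0$,
\begin{equation}\label{sign}
f_{i,N}\cdot u_N\le\mu_0|u_N|+\ell|u_N|^2.
\end{equation}
The integral of the right-hand side over $\Omega_i$ is at most
$(\|\mu_0(t)\|_{L^2(\Omega_i)}+\ell(t))(1+\|u_N(t)\|_H^2)$. Gronwall's lemma and
(A1) yield the bound $K$, and (A3) then bounds $f_{1,N}$ in $L^1(0,T;H)$.

By \eqref{sign}, the positive parts of $f_{i,N}\cdot u_N$ are bounded in
$L^1(\Sigma_i)$. By \eqref{energyN}, so are the negative parts. Now take the
supremum over $\|\eta\|_{X_i}\le R$ in \eqref{basic}. With $c=\max(1,c_{VH})$ we get
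\[R\|f_{i,N}\|_{X_i^*}\le|f_{i,N}\cdot u_N|+\mu_R(|u_N|+cR)+2\ell(|u_N|^2+c^2R^2).\]
For measurable $B\subseteq\Sigma_i$ and $R>0$, it follows that
\[\int_B\|f_{i,N}\|_{X_i^*}\le\frac CR
+\frac KR\|\mu_R1_B\|_{L^1(0,T;L^2(\Omega_i))}+\int_B(c\mu_R+2c^2R\ell),\]
where $C$ does not depend on $R$, $B$ or the Galerkin solution. Taking
$B=\Sigma_i$ gives boundedness. For fixed $R$, the last two terms tend to zero
with the measure of $B$. Since $R$ is arbitrary, the family is uniformly integrable.
\end{proof}

The limit problem needs an energy identity although $f_2$ is only integrable.
For $k>0$ and $\xi\in\R^n$, let
\[\Theta_k(\xi)=\tfrac12|\xi|^2-\tfrac12(|\xi|-k)_+^2,\qquad
T_k\xi=\nabla\Theta_k(\xi)=\min(1,k/|\xi|)\,\xi.\]
The map $T_k$ is the projection onto a ball, so it is $1$-Lipschitz. Under (G1)
it therefore maps $V$ into $D$, with $\|T_kv\|_V\le\|v\|_V$.

\begin{lemma}\label{energy}
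Let $u\in L^2(0,T;V)$ be a bounded function $[0,T]\to H$ that satisfies
\eqref{weak} with some $u_0\in H$, $f_1\in L^1(0,T;H)$ and $f_2\in L^1(Q;\R^n)$.
Suppose that $(f_2\cdot u)_+\in L^1(Q)$. Then $u\in E$, $f_2\cdot u\in L^1(Q)$, and
\begin{equation}\label{energyid}
\tfrac12\|u(t)\|_H^2+\int_0^ta(u,u)=\tfrac12\|u_0\|_H^2
+\sum_i\int_{\Sigma_i^t}f_i\cdot u\qquad\forall\,t\in[0,T].
\end{equation}
If $G$ is present, then also, for all $k>0$ and $t\in[0,T]$,
\begin{equation}\label{trunc}
\int_\Omega\Theta_k(u(t))+\int_0^ta(u,T_ku)=\int_\Omega\Theta_k(u_0)
+\int_0^t(f_1+f_2,T_ku).
\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is dense in $H$, the function $u$ is weakly continuous in $H$ with
$u(0)=u_0$. If $G$ is absent, the claim is the classical result for
$u\in L^2(0,T;V)$ with $u'\in L^2(0,T;V^*)+L^1(0,T;H)$; see
\cite[Lemma 19.1 and Ch.~20]{Ta}.

Otherwise put $p=-Au$ and $g=f_1+f_2$. Then $g\in L^1(Q;\R^n)$ and
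$(g\cdot u)_+\in L^1(Q)$. Extend $u$ by even reflection and $p,g$ by odd
reflection at $t=0$ and $t=T$. The relation
$\frac d{dt}(u,v)=\langle p,v\rangle+(g,v)$ for $v\in D$ then holds on $(-T,2T)$.
Mollification in time gives functions $u_\epsilon\in C^1([0,T];V)$, $p_\epsilon$
and $g_\epsilon$ that satisfy this relation at every $t\in[0,T]$. Let $z$ stand
for $u_\epsilon$ or $u_\epsilon-u_\delta$, with corresponding right-hand sides
$p_z,g_z$. As $T_kz(t)\in D$, we have
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega\Theta_k(z)=\langle p_z,T_kz\rangle+(g_z,T_kz).
\end{equation}
For $z=u_\epsilon-u_\delta$ and $k=1$, this implies
\[\max_t\int_\Omega\Theta_1(z(t))\le\frac1{2T}\|z\|^2_{L^2(Q)}
+\|p_z\|_{L^2(0,T;V^*)}\|z\|_{L^2(0,T;V)}+\|g_z\|_{L^1(Q)},\]
and the right-hand side tends to zero as $\epsilon,\delta\to0$. Since
$|\xi|\le\Theta_1(\xi)+\sqrt{2\Theta_1(\xi)}$, the functions $u_\epsilon$
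converge in $C([0,T];L^1)$. By weak continuity, the limit equals $u(t)$ at every $t$.

Now integrate \eqref{chain} for $z=u_\epsilon$ and let $\epsilon\to0$. The function
$\Theta_k$ is Lipschitz, and $T_ku_\epsilon\to T_ku$ boundedly in measure and
weakly in $L^2(0,T;V)$. This gives \eqref{trunc}.

As $k\to\infty$, we have $\Theta_k(u)\uparrow\frac12|u|^2$ and
$T_ku\rightharpoonup u$ in $L^2(0,T;V)$. The positive and negative parts of
$g\cdot T_ku=\min(1,k/|u|)\,g\cdot u$ increase to those of $g\cdot u$. By
\eqref{trunc} at $t=T$, the integrals of the negative parts stay bounded. Hence
$g\cdot u\in L^1(Q)$, and \eqref{energyid} follows. It shows that $\|u(t)\|_H$ is
continuous, so weak continuity improves to $u\in C([0,T];H)$.
\end{proof}

\section{Existence of Galerkin solutions}

We need solutions whose selections obey additional constraints.

\begin{definition}
A restriction $\Phi=(\Phi_i)_i$ consists of maps
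$\Phi_i:\Sigma_i\times X_i\to\CB(Y_i)$ with $\Phi_i(s,\xi)\subseteq F_i(s,\xi)$
that are measurable in $s$ and demiclosed in $\xi$. We write $\So(\Phi)$ and
$\So_N(\Phi)$ for the solutions that admit selections from the maps $\Phi_i$.
\end{definition}

The pair $(F,G)$ is itself a restriction. Further, let $w\in\So$ or $w\in\So_N$,
with selections $g=(g_i)_i$, and define
\begin{equation}\label{couple}
\Phi_i^{w,g}(s,\xi)=\big\{\zeta\in F_i(s,\xi):
(\zeta-g_i(s))\cdot(\xi-w(s))\le\ell(t)|\xi-w(s)|^2\big\}.
\end{equation}
On the null set where $g_i(s)\in F_i(s,w(s))$ fails, we use $F_i$ instead. The sets
\eqref{couple} are nonempty by (A4) and (G4), and they are closed and convex. For
fixed $\xi$ the graph in $s$ is measurable. The constraint is preserved under
strong convergence of $\xi$ and weak convergence of $\zeta$. So $\Phi^{w,g}$ is a
restriction.

The next lemma is a form of the standard convergence theorem for inclusions.

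\begin{lemma}\label{closure}
Let $\Phi$ be a restriction. Suppose that $w_k(s)\to w(s)$ in $X_i$ and
$g_k(s)\in\Phi_i(s,w_k(s))$ for almost every $s$, and that $g_k\rightharpoonup g$
in $L^1(\Sigma_i;X_i^*)$. Then $g(s)\in\Phi_i(s,w(s))$ for almost every $s$.
\end{lemma}

\begin{proof}
By Mazur's lemma, there are convex combinations $\bar g_k$ of $\{g_j:j\ge k\}$
with $\bar g_k(s)\to g(s)$ in $X_i^*$ almost everywhere. Fix $s$ outside all
exceptional sets. By \eqref{local}, the sequence $g_k(s)$ is bounded in $Y_i$.
Hence $g(s)\in Y_i$ and $\bar g_k(s)\rightharpoonup g(s)$ in $Y_i$. For each
$y\in Y_i$ we get
\[g(s)\cdot y\le\limsup_{k\to\infty}g_k(s)\cdot y=\zeta\cdot y,\]
where $\zeta$ is a suitable weak accumulation point of $g_k(s)$. Demiclosedness
gives $\zeta\in\Phi_i(s,w(s))$, and the separation theorem finishes the proof.
\end{proof}

\begin{proposition}\label{exist}
For every restriction $\Phi$ and every $N$, the set $\So_N(\Phi)$ is nonempty.
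\end{proposition}

\begin{proof}
First, $s\mapsto\Phi_i(s,w(s))$ has a measurable selection whenever
$w\in L^\infty(\Sigma_i;X_i)$. For simple $w$, this is the measurable selection
theorem. In general, approximate $w$ almost everywhere by uniformly bounded simple
functions. The corresponding selections are dominated by a single $\mu_R$, so a
subsequence converges weakly in $L^1(\Sigma_i;Y_i)$, and Lemma \ref{closure} applies.

Take $K\ge\|u_{N,0}\|_H$ as in Proposition \ref{apriori}. Let $\pi$ be the radial
retraction of $V_N$ onto its ball $\{\|v\|_H\le K+1\}$. This ball is bounded in
$L^\infty(\Omega_i;X_i)$, because $V_N$ has finite dimension. For $k\in\N$, put
$z_k(t)=u_{N,0}$ for $t\le0$. On successive intervals of length $T/k$, choose
measurable selections $g_{i,k}$ of $\Phi_i(\cdot,\pi z_k(\cdot-T/k))$ and solve the
linear equation
\[(z_k',v)+a(z_k,v)=(g_{1,k}+g_{2,k},v)\qquad\forall\,v\in V_N.\]
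The $g_{i,k}$ are dominated by $\mu_R$ with $R$ independent of $k$. Hence the
$z_k$ are bounded and equicontinuous. Along a subsequence, $z_k\to z$ uniformly
and $g_{i,k}\rightharpoonup g_i$ in $L^1(\Sigma_i;Y_i)$. The limits satisfy the
same linear equation, and $g_i$ is a selection of $\Phi_i(\cdot,\pi z)$ by Lemma
\ref{closure}.

If $\|z(t)\|_H$ reached the value $K+1$ at a first time $T'$, then $z$ would be a
Galerkin solution on $[0,T']$, contrary to Proposition \ref{apriori}. Thus
$\pi z=z$ and $z\in\So_N(\Phi)$.
\end{proof}

\section{Convergence of solution sets}

\subsection{Upper limit of Galerkin solution sets}

\begin{proposition}\label{upper}
Let $\Phi$ be a restriction, and let $u_N\in\So_N(\Phi)$ for infinitely many $N$.
Then a subsequence converges in $E$ to an element of $\So(\Phi)$. In particular,
$\So(\Phi)\ne\emptyset$.
\end{proposition}

\begin{proof}
We pass to subsequences without relabelling.

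\medskip\noindent\emph{a) Weak limits.}\\
By Proposition \ref{apriori} and the Dunford--Pettis theorem, we may assume
\[u_N\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad
f_{i,N}\rightharpoonup f_i\ \text{ in }L^1(\Sigma_i;X_i^*).\]
The functional $g\mapsto\int_0^T\|g\|_H$ on $L^1(0,T;V^*)$, with the value
$\infty$ allowed, is convex, and it is lower semicontinuous by Fatou's lemma.
Hence $f_1\in L^1(0,T;H)$. Uniform integrability also gives
\begin{equation}\label{pair}
\int_{\Sigma_i}f_{i,N}\cdot\phi_N\to\int_{\Sigma_i}f_i\cdot\phi
\end{equation}
whenever $\phi_N$ is bounded in $L^\infty(\Sigma_i;X_i)$ and converges to $\phi$
in measure.

\medskip\noindent\emph{b) Convergence at each time and in $L^2(0,T;H)$.}\\
Let $t_N\to t$ in $[0,T]$ and $v\in D$. By (S2) or (G1), there are $v_N\in V_N$
that converge to $v$ in $V$ and are bounded in each $L^\infty(\Omega_i;X_i)$. Use
$v_N$ in the Galerkin equation at time $t_N$. By \eqref{pair},
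\[(u_N(t_N),v)\to(u_0,v)-\int_0^ta(u,v)+\int_0^t(f_1+f_2,v).\]
Since $\|u_N(t_N)\|_H\le K$ and $D$ is dense in $H$, there is $\hat u(t)\in H$,
depending only on $t$, such that
\begin{equation}\label{weakt}
u_N(t_N)\rightharpoonup\hat u(t)\quad\text{in }H.
\end{equation}
The embedding $H\subseteq V^*$ is compact. By dominated convergence,
$u_N\to\hat u$ in $L^2(0,T;V^*)$. So $\hat u$ is a representative of $u$, which we
use from now on. It is bounded in $H$ and satisfies \eqref{weak}. The inequality
$\|v\|_H^2\le\|v\|_V\|v\|_{V^*}$ shows that $u_N\to u$ in $L^2(0,T;H)$. We may
therefore assume that $u_N(t)\to u(t)$ in $H$ for almost every $t$ and, if $G$ is
present, that $u_N\to u$ almost everywhere in $Q$.

\medskip\noindent\emph{c) The limit satisfies the energy identity.}\\
If $G$ is present, Lemma \ref{closure} shows that $f_2(s)\in\Phi_2(s,u(s))$ almost
everywhere. Then \eqref{basic} gives $f_2\cdot u\le\mu_0|u|+\ell|u|^2\in L^1(Q)$.
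So Lemma \ref{energy} applies, whether or not $G$ is present. It yields $u\in E$,
$f_i\cdot u\in L^1(\Sigma_i)$ and \eqref{energyid}.

\medskip\noindent\emph{d) An upper bound for the work of the selections.}\\
We claim that $t_N\to t$ implies
\begin{equation}\label{work}
\limsup_{N\to\infty}\int_{\Sigma_i^{t_N}}f_{i,N}\cdot u_N\le\int_{\Sigma_i^t}f_i\cdot u.
\end{equation}
Let $B_R=\{s\in\Sigma_i:\|u(s)\|_{X_i}\le R\}$ and $w=u1_{B_R}$. Put $\mu=\mu_R$ on
$B_R$ and $\mu=\mu_0$ elsewhere. Inequality \eqref{basic} with $\eta=w(s)$ gives
\[f_{i,N}\cdot u_N\le f_{i,N}\cdot w+\mu|u_N-w|+\ell|u_N-w|^2.\]
Integrate over $\Sigma_i^{t_N}$. The first term converges by \eqref{pair}, since
$w\in L^\infty(\Sigma_i;X_i)$. The other two converge by dominated convergence in
time, since $u_N(\tau)\to u(\tau)$ in $H$ boundedly for almost every $\tau$. The
left-hand side of \eqref{work} is therefore at most
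\[\int_{\Sigma_i^t\cap B_R}f_i\cdot u+\int_{\Sigma_i^t\setminus B_R}(\mu_0|u|+\ell|u|^2).\]
Letting $R\to\infty$ proves \eqref{work}.

\medskip\noindent\emph{e) Strong convergence and the inclusion for $f_1$.}\\
From \eqref{energyN}, \eqref{energyid} and \eqref{work} we obtain
\[\limsup_{N\to\infty}\Big(\tfrac12\|u_N(t_N)\|_H^2+\int_0^{t_N}a(u_N,u_N)\Big)
\le\tfrac12\|u(t)\|_H^2+\int_0^ta(u,u).\]
We have \eqref{weakt} and $u_N1_{(0,t_N)}\rightharpoonup u1_{(0,t)}$ in
$L^2(0,T;V)$. By weak lower semicontinuity, each of the two terms on the left must
converge to its counterpart on the right.

Convergence of the first term gives $u_N(t_N)\to u(t)$ in $H$ whenever $t_N\to t$.
The same holds along every subsequence. Since $u$ is continuous, $u_N\to u$ in
$C([0,T];H)$. Convergence of the second term for $t_N=T$ gives
$\int_0^Ta(u_N-u,u_N-u)\to0$. Thus $u_N\to u$ in $E$.

Finally, we may assume that $u_N(t)\to u(t)$ in $V$ for almost every $t$. Lemma
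\ref{closure} then gives $f_1(t)\in\Phi_1(t,u(t))$ almost everywhere, so
$u\in\So(\Phi)$.
\end{proof}

\subsection{Lower limit of Galerkin solution sets}

\begin{proposition}\label{lower}
For each $u\in\So$ there are $u_N\in\So_N$ with $u_N\to u$ in $E$.
\end{proposition}

\begin{proof}
Let $f=(f_i)_i$ be selections for $u$, and let $\Phi=\Phi^{u,f}$. Suppose that
$\tilde u\in\So(\Phi)$, with selections $\tilde f_i$ from $\Phi_i$. The difference
$e=\tilde u-u$ satisfies \eqref{weak} with initial value zero and right-hand sides
$\tilde f_i-f_i$. By \eqref{couple}, $(\tilde f_i-f_i)\cdot e\le\ell|e|^2$. So
Lemma \ref{energy} applies to $e$ and gives
\[\tfrac12\|e(t)\|_H^2\le2\int_0^t\ell\,\|e\|_H^2.\]
Hence $e=0$, and $\So(\Phi)=\{u\}$. Choose $u_N\in\So_N(\Phi)$ by Proposition
\ref{exist}. By Proposition \ref{upper}, every subsequence has a further
subsequence that converges to $u$ in $E$.
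\end{proof}

\subsection{Hausdorff convergence of solution sets}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{exist} and \ref{upper} with $\Phi=(F,G)$ show that all solution
sets are nonempty and that $\dist(\So_N,\So)_E\to0$.

Given a sequence $u^k\in\So$, Proposition \ref{lower} provides increasing indices
$N_k$ and $u_{N_k}\in\So_{N_k}$ with $\|u^k-u_{N_k}\|_E\le1/k$. By Proposition
\ref{upper}, a subsequence of $u^k$ converges to an element of $\So$. So $\So$ is
compact. The functions $u\mapsto\dist(u,\So_N)_E$ are $1$-Lipschitz, and they tend
to zero pointwise on $\So$ by Proposition \ref{lower}. On a compact set this
convergence is uniform, which means that $\dist(\So,\So_N)_E\to0$.
\end{proof}

\subsection{The rate of convergence}

Write $h=h_N$. We use three standard facts from the setting of Theorem \ref{rate}.
On quasi-uniform meshes,
\begin{align}
&\|v-P_Nv\|_H+h\|v-P_Nv\|_V\le Ch^j\|v\|_{H^j}\qquad(v\in V\cap H^j,\ j=1,2),\label{approx}\\
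&\|P_Nv\|_{L^\infty}\le C\|v\|_{L^\infty};\label{Linf}
\end{align}
see \cite{BS} and \cite{DDW}. On a convex domain, the solution of $u'-\Delta u=f$
with $u(0)=u_0\in V$ satisfies
\begin{equation}\label{maxreg}
\|u\|_{C([0,T];V)}+\|u\|_{L^2(0,T;H^2)}+\|u'\|_{L^2(0,T;H)}
\le C(\|u_0\|_V+\|f\|_{L^2(0,T;H)}),
\end{equation}
by the usual energy estimate and elliptic regularity \cite[Theorem 3.2.1.2]{Gr}.

\begin{proof}[Proof of Theorem \ref{rate}]
All constants are independent of $N$ and, except in part d), of the solutions
under consideration.

\medskip\noindent\emph{a) Uniform regularity of $\So$.}\\
The sets $\So$ and $\So_N$ are uniformly bounded in $E$. By (R1), all selections
$f_1$ and $f_{1,N}$ are uniformly bounded in $L^2(0,T;H)$.

Suppose that $G$ is present, and let $u\in\So$. Put $\lambda=\|\ell\|_{L^\infty}+1$
and $z=e^{-\lambda t}u$. Then $z$ satisfies \eqref{weak} with the right-hand side
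$g=e^{-\lambda t}(f_1+f_2)-\lambda z$. By \eqref{basic} and (R2), we have
$g\cdot z\le c_0|z|-|z|^2$ with a constant $c_0>0$. Let
$k=\max(c_0,\|u_0\|_{L^\infty})$. Subtracting \eqref{trunc} from \eqref{energyid},
both written for $z$, gives
\[\tfrac12\int_\Omega(|z(t)|-k)_+^2+\int_0^ta(z,z-T_kz)
=\int_0^t\!\!\int_\Omega(1-k/|z|)_+\,g\cdot z\le0.\]
Here $a(z,z-T_kz)\ge0$, because $\|T_kz\|_V\le\|z\|_V$. So $|z|\le k$. By
\eqref{Linf}, there is a constant $M$ with $|u|\le M$ and $|P_Nu|\le M$. In
particular, $|f_2|\le\mu_M$ is bounded.

With or without $G$, we conclude from \eqref{maxreg} and \eqref{approx} that
$\rho=u-P_Nu$ satisfies
\begin{equation}\label{rho}
\|\rho\|_E\le Ch,\qquad\|\rho\|_{L^2(0,T;H)}\le Ch^2.
\end{equation}

\medskip\noindent\emph{b) Coupling in both directions.}\\
Given $u\in\So$ with selections $f$, choose $u_N\in\So_N(\Phi^{u,f})$ by
Proposition \ref{exist}. Given $u_N\in\So_N$ with selections $f_N$, keep this $N$
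fixed and choose $u\in\So(\Phi^{u_N,f_N})$, which is nonempty by Proposition
\ref{upper}. In either case,
\begin{equation}\label{coupled}
(f_{i,N}-f_i)\cdot(u_N-u)\le\ell|u_N-u|^2\quad\text{a.e. in }\Sigma_i.
\end{equation}
It suffices to show that \eqref{coupled} implies $\|u_N-u\|_E\le Ch$.

\medskip\noindent\emph{c) The upper bound.}\\
Put $\theta=u_N-P_Nu$, so that $u_N-u=\theta-\rho$ and $\theta(0)=0$. Since
$\rho'$ is orthogonal to $V_N$,
\[\tfrac12\tfrac d{dt}\|\theta\|_H^2+\|\theta\|_V^2
=a(\rho,\theta)+\sum_i(f_{i,N}-f_i,\theta).\]
For $i=1$, inequality \eqref{coupled} gives
\[(f_{1,N}-f_1,\theta)\le\ell\|\theta-\rho\|_H^2+\|f_{1,N}-f_1\|_H\|\rho\|_H.\]
For $i=2$ we do not have a uniform $L^2$ bound for $f_{2,N}$, so we distinguish
two cases pointwise. Where $|u_N|\le M+1$, inequality \eqref{coupled} gives
\[(f_{2,N}-f_2)\cdot\theta\le\ell|\theta-\rho|^2+2\mu_{M+1}|\rho|.\]
Where $|u_N|>M+1$, we have $|\theta|\ge1$, and \eqref{basic} with $\eta=P_Nu$ gives
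\[(f_{2,N}-f_2)\cdot\theta\le2\mu_M|\theta|+\ell|\theta|^2\le(2\mu_M+\ell)|\theta|^2.\]
Young's inequality and Gronwall's lemma now yield
\[\|\theta\|_E^2\le C\big(\|\rho\|_E^2+\|\rho\|_{L^2(0,T;H)}\big).\]
By \eqref{rho}, this proves $\|u_N-u\|_E\le Ch$.

\medskip\noindent\emph{d) The lower bound.}\\
This is a saturation property of piecewise polynomials, cf.\ \cite{LXX}. Let
$0\ne u\in\So$. As $u$ vanishes on $\partial\Omega$, some second spatial derivative
$q=\partial_j\partial_ku^l\in L^2(Q)$ of one of its components is nonzero. On each
simplex, let $\bar q$ be the spatial mean of $q$, and let $\chi$ be the product of
the barycentric coordinates. Then $0\le\chi\le1$ and $|\nabla\chi|\le C/h$, and the
mean of $\chi$ on each simplex is a constant $c_d>0$. For $w\in L^2(0,T;V_N)$,
integration by parts on each simplex gives
\[\int_Qq\bar q\chi=-\int_Q\partial_k(u-w)^l\,\bar q\,\partial_j\chi
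\le Ch^{-1}\|u-w\|_{L^2(0,T;V)}\|q\|_{L^2(Q)}.\]
Since $\bar q\to q$ in $L^2(Q)$, the left-hand side tends to
$c_d\|q\|_{L^2(Q)}^2>0$. Hence $\dist(u,\So_N)_E\ge ch$ for large $N$.
\end{proof}

\section{Examples}

\subsection{Cubic and faster growing nonlinearities}

Assume (G1) with arbitrary $d$ and $n$, and take $F=\{0\}$. For a nonnegative
$\varrho\in L^2(\Omega)$ and $0\le\theta_0\le\theta_1$, let
\[G(t,x,\xi)=\{\xi-\theta|\xi|^2\xi+\eta:\ \theta_0\le\theta\le\theta_1,\ |\eta|\le\varrho(x)\}.\]
Conditions (G2) and (G3) hold with $\mu_R=R+\theta_1R^3+\varrho$. To check (G4)
with $\ell=1$, keep $\theta$ and $\eta$ fixed and use that $|\xi|^2\xi$ is
monotone. Theorem \ref{main} therefore applies for every $u_0\in L^2$. In the
setting of Theorem \ref{rate}, the error is $O(h)$ if $\varrho$ is bounded and
$u_0\in V\cap L^\infty$.

The choice $d=n=1$ and $\theta_0=\theta_1=1$ is the cubic problem posed at the end
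of \cite{BER}. That one-dimensional case can also be reduced to
\cite[Section 5.4]{BER} by the inequality
$\|v\|_{L^\infty}^2\le C\|v\|_H\|v\|_V$. In dimensions two and three, however, the
operator $v\mapsto|v|^2v$ has the growth exponents $\beta=2$ and $\beta=3$. For
$d\ge4$ it does not map $V$ into $H$.

The same verification works when $|\xi|^2\xi$ is replaced by the subdifferential
of any convex function $\R^n\to\R$, for instance $e^{|\xi|^2}+|\xi|$. Since
$\theta_0=0$ is allowed, the nonlinearity need not be coercive.

\subsection{Failure of convergence beyond quadratic growth}

In both constructions we prescribe a curve $z$ and then build a dissipative
nonlinearity of which $z$ is a trajectory.

\begin{proof}[Proof of Theorem \ref{sharp} (a)]
Fix $\gamma\in(1/\beta,1/2)$ and $\kappa=\min(\gamma-1/\beta,1-2\gamma)$. Take
$\phi\in C_c^\infty(0,\pi)$ with $\|\phi\|_H=1$, extended by zero, and put
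$M=(1+\|\phi'\|_H^2)/\kappa$. For $1\le t<2$ let
\[\sigma=2-t,\qquad\lambda=\sigma^{-\gamma},\qquad r=\exp(M\sigma^\kappa),\qquad
z(t,x)=r\lambda^{1/2}\phi(\lambda x).\]
For $0\le t<1$ let $z(t)=tz(1)$. Put $q=z'+Az$.

\medskip\noindent\emph{a) Estimates for $q$.}\\
On $[0,1)$ we have $\|q\|_H\le C_0$. On $[1,2)$, since $2\gamma\le1-\kappa$,
\begin{equation}\label{qz}
(q,z)=r^2\big(-M\kappa\sigma^{\kappa-1}+\sigma^{-2\gamma}\|\phi'\|_H^2\big)
\le-r^2\sigma^{\kappa-1}\le-\sigma^{\kappa-1}.
\end{equation}
Moreover, $q$ is a linear combination of the functions
$\lambda^{1/2}\psi(\lambda x)$, where $\psi(y)$ is one of $\phi(y)$, $y\phi'(y)$
and $\phi''(y)$, with coefficients of size $O(1/\sigma)$. Each such function has
$H$-norm $\|\psi\|_H$. Integration by parts with the primitive $-\int_y^\infty\psi$
shows that its $V^*$-norm is at most $C/\lambda$. Hence
\begin{equation}\label{qbounds}
\|q\|_H\le C\sigma^{-1},\qquad\|q\|_{V^*}\le C\sigma^{\gamma-1}.
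\end{equation}

\medskip\noindent\emph{b) The nonlinearity.}\\
With $\omega(y)=|y|^{\beta-1}y$, define $F(2,v)=\{0\}$ and
\[F(t,v)=\begin{cases}
\{\theta q(t):0\le\theta\le1\},&0\le t<1,\\[3pt]
\Big\{\omega\Big(\dfrac{(q(t),v)}{(q(t),z(t))}\Big)\,q(t)\Big\},&1\le t<2.
\end{cases}\]
This map is measurable in $t$ and continuous in $v$. Since $\omega$ is increasing
and $(q,z)<0$ on $[1,2)$, condition (A4) holds with $\ell=0$. On $[1,2)$, the
estimates \eqref{qz} and \eqref{qbounds} give
\[\|F(t,v)\|_H\le C\sigma^{\beta(\gamma-\kappa)-1}\|v\|_V^\beta\le C\|v\|_V^\beta.\]
Also $q(t)\in F(t,z(t))$ and $0\in F(t,0)$ for $t<2$. In particular, $0\in\So$ and
$0\in\So_N$.

\medskip\noindent\emph{c) All solutions stay away from $z$.}\\
Let $u\in\So$. By dissipativity and the energy identity on compact subintervals,
$\|u(t)-z(t)\|_H$ is nonincreasing on $[1,2)$. As $t\to2$, we have $u(t)\to u(2)$
in $H$, whereas $z(t)\rightharpoonup0$ and $\|z(t)\|_H\to1$. Therefore
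\[\|u(1)-z(1)\|_H^2\ge\lim_{t\to2}\|u(t)-z(t)\|_H^2=\|u(2)\|_H^2+1\ge1.\]
On $[0,1]$, the difference $u-z$ solves the heat equation with a right-hand side
bounded by $C_0$ in $H$. Thus $\|u(t)-z(t)\|_H\ge1-C_0(1-t)$ there. It follows that
$\|u-z\|_{L^2(0,1;H)}\ge c_0$, with $c_0>0$ independent of $u\in\So$.

\medskip\noindent\emph{d) Some Galerkin solutions approach $z$.}\\
Let $u_N$ be the Galerkin solution on $[0,1]$ with the selection $q$. Theorem
\ref{main} for this linear problem gives $u_N\to z$ in $C([0,1];H)$. On $[1,2]$ the
Galerkin problem is a Carath\'eodory differential equation whose right-hand side
is bounded on bounded sets, and $\|u_N\|_H$ does not increase along its solutions.
So $u_N$ extends to an element of $\So_N$, and
$\liminf_{N\to\infty}\dist(u_N,\So)_{L^2(0,2;H)}\ge c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (b)]
Let $e_k=\sqrt{2/\pi}\sin(kx)$ and $r_j=2^{-j}$ for $j\ge1$. By the assumption on
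$\Psi$, we can choose positive integers $k_j$ inductively so that
\[\Psi(r_jk_j/2)\ge2k_j^2,\qquad k_{j+1}>K_j:=k_j/r_j.\]
Put $n_j=e_{K_j}+r_je_{k_j}$. Then $1\le\|n_j\|_H\le2$ and
$\|n_j\|_{V^*}\le2r_j/k_j$. The intervals $I_j=(k_j^{-2}/2,k_j^{-2})$ are disjoint.
Let $q=-k_j^2n_j$ on $I_j$ and $q=0$ elsewhere. Then
\[\int_0^T\|q\|_{V^*}^2\le2\sum_jr_j^2<\infty,\qquad
\int_0^T\|q\|_H\ge\sum_j\tfrac12=\infty.\]
Let $z\in E$ solve $z'+Az=q$ with $z(0)=u_0=10\sum_jr_je_{k_j}$. The equations for
the individual Fourier coefficients show that, on $I_j$,
\[(z,e_{k_j})\ge(10e^{-1}-\tfrac12)r_j\ge3r_j,\qquad
(z,e_{K_j})\ge-k_j^2/K_j^2=-r_j^2.\]
Hence $(z,n_j)\ge2r_j^2$ on $I_j$. With $\vartheta(y)=\min(1,(y-1)_+)$, define
\[F(t,v)=\big\{\vartheta\big(r_j^{-2}(v,n_j)\big)\,q(t)\big\}\quad\text{for }t\in I_j,\]
and $F(t,v)=\{0\}$ for all other $t$. This map is measurable in $t$ and continuous
in $v$. It satisfies (A4) with $\ell=0$, and $F(t,z(t))=\{q(t)\}$. If $t\in I_j$ and
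$F(t,v)\ne\{0\}$, then $(v,n_j)>r_j^2$, so $\|v\|_V\ge r_jk_j/2$. Consequently
$\|F(t,v)\|_H\le2k_j^2\le\Psi(\|v\|_V)$.

Suppose that $u\in\So$. Then $(u-z)'\in L^2(0,T;V^*)+L^1(0,T;H)$, so the energy
identity and dissipativity give $u=z$. The selection of $u$ is then $q$, which is
not in $L^1(0,T;H)$. This contradiction shows that $\So=\emptyset$.
\end{proof}

\begin{remark*}
For $\beta>2$, convergence is not restored by admitting solutions that are only
weakly continuous in $H$ and have selections in $L^1(0,T;V^*)$. To see this, use
the single-valued part of construction (a) on $(0,1]$ with $\sigma=t$ and
$r=\exp(-Mt^\kappa)$. Estimates \eqref{qz} and \eqref{qbounds} hold up to constant
factors. Now $z\in L^2(0,1;V)$ is a nonzero solution in the weaker sense with
initial value zero, while $\So_N=\{0\}$ for all $N$.

Part (b), in contrast, relies on the requirement $f_1\in L^1(0,T;H)$ in the
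solution concept of \cite{BER}. For weaker concepts, we do not determine what
happens when the growth is faster than quadratic but slower than every power
$\beta>2$.
\end{remark*}

\end{document}
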